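\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathscr{C}}
\def\V{\mathcal{V}}
\def\F{\mathcal{F}}
\def\R{\mathcal{R}}
\def\N{\mathcal{N}}
\def\Ha{\mathcal{H}}
\def\g{\mathfrak{g}}
\def\hs{\mathfrak{h}^*}
\def\Hs{\mathfrak{H}^*}
\def\p{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\bh{\mathbf{h}}
\def\bE{\mathbf{e}}
\def\bF{\mathbf{f}}
\def\bn{\mathbf{n}}
\def\bj{\mathbf{j}}
\def\bv{\mathbf{v}}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\title{Long-range forces and the extremal multi-black holes\\ of symmetric supergravities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the four-dimensional theories whose stationary solutions are governed by a symmetric sigma model, including $\N=4$ and $\N=8$ supergravity. We prove a sharp bound on the long-range force between any two regular black holes. It implies that mutually local black holes never repel, and that their forces cancel only if they superpose into an exact solution. We classify the Papapetrou--Majumdar solutions of all these theories by a single argument, which proves the conjecture of Bossard and Nicolai for maximal supergravity. The method extends to interacting black holes: with regular horizons, every solvable system of $\N=8$ supergravity reduces to the BPS, the almost-BPS or the composite non-BPS one.
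\end{abstract}

\section{Introduction}

The stationary solutions of gravity coupled to abelian vectors and to scalars in a symmetric space are often described by a three-dimensional sigma model over a symmetric space $\mathfrak{G}/\Hs$ \cite{BMG}. In this description, linear superpositions of Papapetrou--Majumdar type \cite{PM} correspond to sets of Noether charges obeying the algebraic conditions (\ref{tricom}) below \cite{Clement,GLP}. Bossard and Nicolai argued that for regular black holes these conditions are solved only within the five-grading associated with the reduction to three dimensions \cite{BN}. For maximal supergravity this would leave a BPS family with $32$ harmonic functions and a non-BPS family with $29$. Bossard treated $\N=4$ supergravity by inspecting the gradings attached to the nilpotent orbits of $\mathfrak{so}(8,2+n)$, and left the $\N=8$ case incomplete \cite{Bossard}. We give a proof for all the theories of \cite{BMG} at once. It uses no table of orbits and does not assume that the charges lie in a graded subalgebra.

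The proof rests on a property of pairs of black holes which also controls the force between them. Identical extremal black holes exert no force on each other \cite{Heidenreich}, but different ones may repel \cite{LWZ,CCPS}. The sign of the force has been determined in models with few fields \cite{CCPS,CCPS2,Zhou}. We show that in every symmetric theory the attraction $\F/r^2$ between two regular black holes of positive mass obeys
\be \F \;\ge\; c\,c' - \tfrac12\, |D| \label{main} \ee
where $c$ and $c'$ are their non-extremality parameters and $D$ is their Dirac--Schwinger--Zwanziger product. The D0--D6 pair saturates this bound. For mutually local black holes it allows one to replace the conditions (\ref{tricom}) by the mere vanishing of the forces.

Higher order nilpotent orbits do support interacting black holes. Bossard and Ruef found that the solvable systems of the $STU$ model are the BPS \cite{Denef}, the almost-BPS \cite{GK} and the composite non-BPS one \cite{BR}. In maximal supergravity these have $32$, $44$ and $44$ harmonic functions \cite{Composites,Octonionic}. They lie inside larger systems with $56$ functions, and it was left open in \cite{Octonionic} whether the latter describe further black holes. We prove that they do not, provided each centre approaches a static or under-rotating extremal horizon of non-zero area.

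Section 2 sets up the structure of regular charges, and section 3 proves (\ref{main}). Section 4 classifies the Papapetrou--Majumdar solutions, and section 5 shows that vanishing forces suffice for a static superposition to exist. The last section treats the interacting solutions.

\section{Regular black holes and their charges}

The simple Lie algebra $\g$ of $\mathfrak{G}$ is graded by the generator $\bh$ of the Ehlers triplet $(\bh,\bE,\bF)$,
\be \g = {\bf 1}^{(-2)}\oplus \mathfrak{l}_4^{(-1)}\oplus(\mathfrak{gl}_1\oplus\g_4)^{(0)}\oplus \mathfrak{l}_4^{(1)}\oplus{\bf 1}^{(2)} \label{five}\ee
Let $\theta$ be a Cartan involution with $\theta\bE=-\bF$, and let $\sigma$ be $\theta$ times the parity of the grade. Then $\g=\hs\oplus\p$, with $\sigma=1$ on $\hs$ and $\sigma=-1$ on $\p$. We take the group $\Hs$ connected, call $K$ its maximal compact subgroup, and write the adjoint action as $kX$. The invariant form is normalised by $\la\bh,\bh\ra=1$. We write $X\cdot Y=-\la X,\theta Y\ra$ for the associated Euclidean product and $|X|$ for its norm.

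Set $\bn=\bE+\bF$, $\bj=\bF-\bE$ and $J=\mathrm{ad}\,\bj$, so that $J\bh=2\bn$, $J\bn=-2\bh$ and $[\bh,\bn]=-2\bj$. One has
\be \hs=(\mathbb{R}\bj\oplus\mathfrak{h}_4)\oplus\fb \qquad\qquad \p=\Pi\oplus\p_s\oplus\p_v \ee
where $\mathbb{R}\bj\oplus\mathfrak{h}_4$ is the Lie algebra of $K$, $\Pi$ is the plane spanned by $\bh$ and $\bn$, and $\p_s=\p\cap\g_4$. The spaces $\fb$ and $\p_v$ are the components of odd grade. The invariant form is positive on $\fb$, $\Pi$ and $\p_s$, and negative on $\p_v$. The operator $J$ vanishes on $\g_4$ and is a complex structure on $\fb$ and $\p_v$. Its eigenspace of eigenvalue $2i$ is spanned by $\bv=\bh-i\bn$.

With $\V^{-1}d\V=Q+P$, $Q\in\hs$ and $P\in\p$, the field equations are
\be d\star P+[Q,\star P]=0 \qquad\qquad R_{\mu\nu}=2\la P_\mu,P_\nu\ra \label{eom}\ee
We use duality to set $\V=1$ at infinity. The four-dimensional fields are read from the parabolic representative $\V_4=e^{\Phi}e^{U\bh}g_4$, with $\Phi$ of positive grade, $g_4\in\exp\g_4$ and $g_{tt}=-e^{2U}$. In this gauge the $\bh$ component of $P$ is $dU$ and its $\bn$ component is proportional to the twist of $\partial_t$. The $\fb$ component of $Q$ is $[\bh,P|_{\p_v}]$.

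A spherically symmetric black hole is determined by its Noether charge
\be \C=M\bh+N\bn+\Sigma+\Gamma \qquad\qquad w(\C)\equiv M+iN \ee
Here $M$ and $N$ are the mass and the NUT charge, while $\Sigma\in\p_s$ and $\Gamma\in\p_v$ are the scalar and the electromagnetic charges. The regular non-extremal black holes have $\C\in c\,\Hs\bh$ with $c>0$ \cite{BMG}. As in \cite{BNS,BN,Bossard}, we define the regular extremal ones as their limits, which includes those of vanishing area. A non-zero charge is thus called \emph{regular} if it belongs to
\be \R=\overline{\mathbb{R}_+\,\Hs\bh} \ee
Its non-extremality parameter is $c=\la\C,\C\ra^{1/2}$.

Since $\bj$ is central in the Lie algebra of $K$, the space $\Hs/K$ is Hermitian. We can therefore use the theorem of Harish-Chandra on strongly orthogonal roots \cite{Helgason}, in the following form. Every element of $\fb$ lies in a maximal abelian subspace $\fa\subset\fb$. Every such $\fa$ has a basis $\bh_1,\dots,\bh_q$ belonging to mutually commuting triplets $(\bh_i,\bE_i,\bF_i)$ of $\hs$, with $\theta\bE_i=-\bF_i$, such that
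\be \bj=\tfrac12\sum_i\bj_i+\bj' \qquad\quad \bj_i=\bF_i-\bE_i \qquad\quad \bn_i=\bE_i+\bF_i=J\bh_i \ee
and $\bj'$ commutes with all the triplets. The sign of each $\bh_i$ can be chosen freely. For $B=\sum t_i\bh_i$,
\be e^{B}\bj=\bj'+\tfrac12\sum_i\bigl(\cosh 2t_i\;\bj_i-\sinh 2t_i\;\bn_i\bigr) \label{boost}\ee

Let $m_i=\la\bh_i,\bh_i\ra$. The operator $\mathrm{ad}\,\bj_i$ commutes with $J$, and $\la[\bj_i,\bh],\bn\ra=-2\la\bj_i,\bj\ra=m_i$, so $[\bj_i,\bv]=im_i\bv$. As $J$ has no eigenvalue $3i$, $\bv$ is a highest weight vector of weight $m_i$ for the $i$-th triplet. Hence the $m_i$ are positive integers, and $\bv$ generates $\bigotimes_i\mathrm{Sym}^{m_i}\mathbb{C}^2$. Moreover $|\bj|=1$ gives
\be m\equiv\sum_i m_i=4-4|\bj'|^2\le4 \ee
In particular all the $m_i$ equal one when $q=4$. This is the case for $\N=8$, for $\N=4$ with $n\ge2$ vector multiplets, and for the magic $\N=2$ theories.

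Given $B$, let $\tau_1\ge\dots\ge\tau_4\ge0$ be the list of the $|t_i|$, each repeated $m_i$ times and completed with zeros. Every $\C\in\Hs\bh$ can be written as $\Re(e^{i\alpha}e^B\bv)$. View $\bv$ as the highest state of $m$ spins $\frac12$, on each of which $e^B$ acts as $\cosh t+\sigma_x\sinh t$. The component of $e^B\bv$ along $\bv$ is $\prod\cosh\tau_a$. Its component along $\bar\bv$ requires four spin flips, and has modulus $\prod\sinh\tau_a$. Therefore
\be |w(\C)|\ge\prod_a\cosh\tau_a-\prod_a\sinh\tau_a\ge\cosh\tau_1\ge1 \label{minw}\ee
This also shows that the orbit $\Hs\bh$ is closed, so that every regular charge with $c>0$ lies in $c\,\Hs\bh$.

We will need the following refinement of the Bogomolny bound, for $\C\in\Hs\bh$:
\be \bigl|w([\bn_i,\C])\bigr|^2\le m_i^2\,\bigl(|w(\C)|^2-1\bigr) \label{bog}\ee
To prove it, act on $\C$ with $\exp t(\cos\vartheta\,\bh_i+\sin\vartheta\,\bn_i)$ and set $\zeta=e^{i\vartheta}\tanh t$. In the spin description $|w|$ becomes $(1-|\zeta|^2)^{-m_i/2}|\varphi(\zeta)|$, where $\varphi$ is a polynomial of degree at most $m_i$ with $|\varphi(0)|=|w(\C)|$ and $|\varphi'(0)|=|w([\bn_i,\C])|$. By (\ref{minw}), $|\varphi(\zeta)|^2\ge(1-|\zeta|^2)^{m_i}$ in the unit disc. Hence $\varphi=\varphi(0)\prod_{k=1}^{m_i}(1+b_k\zeta)$ with $|b_k|\le1$.

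Put $\beta=|\sum b_k|/m_i$, and take $\zeta$ of modulus $\rho$ with $\zeta\sum b_k\le0$. If $m_i=1$ we obtain $|w|^2(1-\beta\rho)^2\ge1-\rho^2$, and optimising over $\rho$ gives $|w|^2(1-\beta^2)\ge1$. If $m_i\ge2$, the inequality of arithmetic and geometric means gives
\be |w|^2\,(1-2\beta\rho+\rho^2)^{m_i}\ge(1-\rho^2)^{m_i} \ee
Optimising now gives $|w|^2(1-\beta^2)^{m_i/2}\ge1$, and so again $|w|^2(1-\beta^2)\ge1$. Since $|\varphi'(0)|=m_i\beta|w|$, this is (\ref{bog}).

\section{The long-range force}

Two distant black holes without NUT charge attract each other with the force $\F/r^2$ at leading order, where
\be \F=\la\C,\C'\ra=MM'+\Sigma\cdot\Sigma'-\Gamma\cdot\Gamma' \ee
in units $G=1$ (see e.g.\ \cite{Heidenreich,CCPS}). We embed this quantity in a one-parameter family by means of the Ehlers rotation. Regard $\p_v$ as a complex space with $i=J$ and Hermitian product $(\Gamma,\Gamma')=\Gamma\cdot\Gamma'-i\,\Gamma\cdot J\Gamma'$. For arbitrary $\C,\C'\in\p$,
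\be \F(t)\equiv\la\C,e^{tJ}\C'\ra=\Re(a\,e^{2it})-\Re(b\,e^{it})+s \label{Ft}\ee
with $a=\bar ww'$, $b=(\Gamma,\Gamma')$ and $s=\Sigma\cdot\Sigma'$. Its derivative at the origin is
\be D\equiv\F'(0)=-\la\bj,[\C,\C']\ra=\Im b-2\,\Im a \label{D}\ee
When $N=N'=0$ this is the symplectic product of the electromagnetic charges. It is normalised to $\pm(QP'-PQ')$ for a single Maxwell field.

\subsection{Real zeros}

The property on which everything else depends is the following. It is an analogue for black hole charges of the apolarity theorem of Grace \cite{Grace}.

\medskip\noindent
{\it If $\C$ and $\C'$ are regular and $|y|\le cc'$, then $a\ne0$ and all the complex zeros of $\F(t)-y$ are real.}
\medskip

Suppose first that $c=c'=1$. We begin by showing that $|\la\C,\C'\ra|<1$ implies $\la\bj,[\C,\C']\ra\ne0$. Acting with $\Hs$ we can take $\C=\bh$, at the price of replacing $\bj$ by some $e^B\bj$. The hypothesis then reads $|M'|<1$, so that $0\le|w'|^2-1<N'^2$ by (\ref{minw}). Using (\ref{boost}) and $[\bh,\C']=-2N'\bj+[\bh,\Gamma']$, one computes
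\be \la e^B\bj,[\bh,\C']\ra=2N'|\bj'|^2+\tfrac12\sum_i\Bigl(m_iN'\cosh2t_i+\la\bh,[\bn_i,\C']\ra\sinh2t_i\Bigr) \ee
By (\ref{bog}), $|\la\bh,[\bn_i,\C']\ra|<m_i|N'|$. The right-hand side is therefore non-zero, with the sign of $N'$.

Applying this to the pairs $(\C,e^{tJ}\C')$, we see that for $|y|<1$ every real zero of $\F(t)-y$ is simple. The number of zeros in a period is thus constant on the connected manifold $\Hs\bh\times\Hs\bh$. It equals four at $\C=\C'=\bh$, where $\F(t)=\cos2t$. Hence, with $\zeta=e^{it}$, all four roots of
\be 2\zeta^2\bigl(\F(t)-y\bigr)=a\zeta^4-b\zeta^3+2(s-y)\zeta^2-\bar b\zeta+\bar a \label{quartic}\ee
lie on the unit circle. Their sum is $b/a$, so taking $\C'=\C$ gives $|\Gamma|\le2|w|$. Since $|\C|^2=c^2+2|\Gamma|^2$ and $c\le|w|$, we obtain
\be |\C|\le3\,|w(\C)| \label{norm}\ee
This inequality is homogeneous and extends to the closure $\R$. In particular $w\ne0$ for every regular charge. The leading coefficient of (\ref{quartic}) therefore stays non-zero in the limit, and the general case follows from the continuity of the roots.

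A first consequence, of a type familiar for hyperbolic polynomials \cite{Garding}, is that for regular charges
\be |\la\C,\C'\ra|\le cc' \quad\text{and}\quad \la\bj,[\C,\C']\ra=0 \qquad\Longrightarrow\qquad [\C,\C']=0 \label{rigid}\ee
Indeed, with $y=\la\C,\C'\ra$ one has $\F(t)-y=\kappa t^p+\dots$ for some $p\ge2$ and $\kappa\ne0$. If the commutator is non-zero, there is $X\in\hs$ with $\gamma=\la\C,[X,\C']\ra\ne0$. Replace $\C'$ by the regular charge $e^{\epsilon X}\C'$ and set $t=|\epsilon|^{1/p}x$. As $\epsilon\to0^\pm$, the function $(\F-y)/|\epsilon|$ tends to $\kappa x^p\pm\gamma$ locally uniformly in complex $x$. For at least one sign the limit has a non-real zero, which contradicts Hurwitz's theorem.

\subsection{The bound}

We can now prove that {\it (\ref{main}) holds for any two regular black holes of positive mass and vanishing NUT charge.} In this case $a=MM'>0$. There is nothing to prove unless $\F<cc'$. Take $y=cc'$ and write the roots of (\ref{quartic}) as $e^{2i\beta_k}$ with $0<\beta_k<\pi$. Then
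\be \F(t)-cc'=8a\,e^{i\sum\beta_k}\prod_{k=1}^4\sin\bigl(\beta_k-\tfrac t2\bigr) \qquad\quad \frac{D}{\F-cc'}=-\frac12\sum_k\cot\beta_k \ee
Since $\F-cc'$ is negative, $\sum\beta_k$ is $\pi$ or $3\pi$. The substitution $\beta_k\to\pi-\beta_k$ exchanges the two cases, so we assume the first. As $\beta_1+\beta_2<\pi$,
\be \cot\beta_1+\cot\beta_2=\frac{\sin(\beta_1+\beta_2)}{\sin\beta_1\sin\beta_2}\ge2\cot\frac{\beta_1+\beta_2}{2} \ee
and likewise for $\beta_3$ and $\beta_4$. The two half-angles are complementary, so $\sum\cot\beta_k\ge2(x+x^{-1})\ge4$ for some $x>0$. This gives $|D|\ge2(cc'-\F)$, which is (\ref{main}).

Neither term of the bound can be improved. Proportional charges have $D=0$ and $\F=cc'$. An extremal electric Kaluza--Klein black hole of charge $Q$ and a monopole of charge $P$ have masses $Q/2$ and $P/2$, with $\Sigma\cdot\Sigma'=-\frac34QP$. For this pair, which is the D0--D6 system, $\F=-\frac12QP$ and $|D|=QP$.

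\section{Papapetrou--Majumdar solutions}

The Ansatz
\be \V=\exp\Bigl(-\sum_A\Ha^A\C_A\Bigr) \qquad\qquad \Ha^A=\frac1{|x-x_A|} \label{ansatz}\ee
solves (\ref{eom}) over flat space if the span $\m$ of the $\C_A$ satisfies \cite{Clement,BN}
\be [\m,[\m,\m]]=0 \qquad\qquad \la\m,\m\ra=0 \label{tricom}\ee
We require each $\C_A$ to be regular, with no condition on its NUT charge or on the sign of its mass. We shall prove the following.

\medskip\noindent
{\it If $\m$ is spanned by regular charges and satisfies (\ref{tricom}), then up to conjugation by $\Hs$ one of two alternatives holds.}
\begin{itemize}
\item[(I)] {\it For some $i$, $\m$ lies in the eigenspace of $\bh_i$ of eigenvalue $m_i$.}
\item[(II)] {\it $m=4$, and $\m$ lies in the sum of the eigenspaces of $\sum_i\bh_i$ of eigenvalues $\ge2$.}
\end{itemize}

Regularity enters through the weights of the charges. For $B\in\fb$, the components of a regular $\C$ of highest and of lowest $B$-eigenvalue are limits of positive multiples of $e^{tB}\C$. They are therefore regular, and by (\ref{norm}) they are not orthogonal to $\Pi$. Now $\Pi$ lies in the sum of the modules generated by $\bv$ and $\bar\bv$, whose $\fa$-weights form the symmetric set
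\be \Lambda=\bigl\{\lambda\;:\;\lambda(\bh_i)\in\{m_i,\,m_i-2,\dots,-m_i\}\bigr\} \ee
Any vertex of a polytope is singled out by a suitable $B$. We conclude that

\medskip\noindent
(V) {\it the vertices of the convex hull of the $\fa$-weights of a regular charge belong to $\Lambda$.}

\subsection{Non-commuting charges}

Suppose that $z=[\C_1,\C_2]\ne0$. Applying (\ref{rigid}) to all the conjugates of this pair shows that $\la k\bj,z\ra\ne0$ for every $k\in\Hs$. Exchanging the two charges if necessary, we take this function to be positive.

Choose $\fa$ such that the $\fb$ component of $z$ is $\sum x_i\bn_i$ with $x_i\ge0$, and define $\alpha_i$ by $\la\bj_i,z\ra=m_i\alpha_i$. By (\ref{boost}),
\be \la\bj',z\ra+\tfrac12\sum_im_i\bigl(\alpha_i\cosh2t_i-x_i\sinh2t_i\bigr)>0 \ee
for all $t_i$, so that $\alpha_i\ge x_i$. On the other hand $\la z,z\ra=\la\C_1,[\C_2,z]\ra=0$. The compact component $z_0$ of $z$ thus satisfies
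\be \sum m_ix_i^2=|z_0|^2\ge\sum m_i\alpha_i^2 \ee
Equality must hold throughout, which gives $z=\sum x_i(\bn_i-\bj_i)=2\sum x_i\bE_i$. This is the known form of the nilpotent elements of an invariant cone \cite{HNO}. After conjugation by $\exp\fa$, we have $z=\sum_{i\in I}\bE_i$ for a non-empty set $I$.

Consider the diagonal triplet containing $z$ and $\bh_I=\sum_{I}\bh_i$. The plane $\Pi$ lies in its isotypic component of highest weight $m_I=\sum_Im_i$. Each $\C_A$ commutes with $z$, so its component of $\bh_I$-eigenvalue $l$ is a highest weight vector. This component is orthogonal to $\Pi$ unless $l=m_I$. But the highest and the lowest components of $\C_A$ are not orthogonal to $\Pi$. Hence $\C_A$ is an eigenvector of eigenvalue $m_I$.

It follows that $z$ has eigenvalue $2m_I$. Since this eigenvalue is $2$, we have $m_I=1$. The set $I$ has a single element, with $m_i=1$, and (I) holds.

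\subsection{Commuting charges}

Suppose now that $\m$ is abelian, and let the $\C_A$ be a basis of regular charges. We will show that they can all be contracted to zero at a definite rate, in the spirit of Kempf's theory of instability \cite{Kempf}.

The map $\xi\mapsto\hat\xi=[\xi,\bh]$ is an isometry from $\fb$ onto $\p_v$. Since $[\xi,\bv]$ has $J$-eigenvalue $i$, one has $[\xi,\bn]=J\hat\xi$, and therefore $w([\xi,\C])=(\hat\xi,\Gamma)$. The derivative of $\log|w(\C_A)|$ along $\xi$ is thus $\hat\xi\cdot G_A$, where $G_A=\Gamma_A/w_A$.

For any pair $(\C_A,\C_B)$, including $A=B$, both $\F(0)$ and $\F'(0)$ vanish. By (\ref{Ft}) and (\ref{D}), $\Re b=\Re a+s$ and $\Im b=2\,\Im a$. Hence
\be G_A\cdot G_B=\Re\frac ba=1+\frac{(\Im a)^2}{|a|^2}+\Re\frac{\Sigma_A\cdot\Sigma_B}{\bar w_Aw_B} \ee
For weights $p_A\ge0$ of unit sum this gives
\be \Bigl|\sum_Ap_AG_A\Bigr|^2\ge1+\Bigl|\sum_Ap_A\frac{\Sigma_A}{w_A}\Bigr|^2\ge1 \ee
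where the norm on the right is the Hermitian norm of the complexification of $\p_s$. The convex hull of the $G_A$ is therefore at distance at least one from the origin. The unit vector opposite to its nearest point satisfies $\hat\xi\cdot G_A\le-1$ for all $A$.

The same argument applies to the charges $k\C_A$ for any $k\in\Hs$. So at every point of the Riemannian space $K\backslash\Hs$, the function
\be \psi(k)=\max_A\,\log|w(k\C_A)| \ee
decreases at a rate at least one in some unit direction. For $\eta<1$, the sum of $\psi$ and $\eta$ times the distance to the origin then has no local minimum. Its minimum over the closed ball of radius $R$ is attained on the boundary. Letting $\eta\to1$, we find a unit vector $B_R\in\fb$ with $\psi(e^{-RB_R})\le\psi(1)-R$. By (\ref{norm}),
\be |e^{-RB_R}\C_A|\le\mathrm{const}\cdot e^{-R} \label{decay}\ee

Let $B$ be a limit point of the $B_R$ as $R\to\infty$. The operators $\mathrm{ad}\,B_R$ are symmetric for the Euclidean product. Suppose $\C_A$ had a component of $B$-eigenvalue $l<1$. Then for small $\epsilon>0$ its projection on the eigenspaces of $B_R$ of eigenvalues below $l+\epsilon<1$ would stay away from zero along the subsequence, contradicting (\ref{decay}). Hence $B$ has only eigenvalues $\ge1$ on the components of $\m$.

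Write $B=\sum t_i\bh_i$ with $t_1\ge t_2\ge\dots\ge0$, so that $\sum_a\tau_a^2=1$. If every vertex $\lambda$ of every $\C_A$ has $\lambda(\bh_1)=m_1$, so does every weight, and (I) holds. Otherwise, by (V), some vertex has $\lambda(\bh_1)\le m_1-2$ and $\lambda(\bh_i)\le m_i$ for all $i$. Then
\be 1\le\lambda(B)\le-\tau_1+\tau_2+\tau_3+\tau_4\le\tau_3+\tau_4\le\sqrt{2(\tau_3^2+\tau_4^2)}\le1 \ee
Equality forces $\tau_a=\frac12$ for all four values of $a$. Thus $m=4$ and $B=\frac12\sum\bh_i$, which is (II). This completes the proof.

\subsection{The families}

When $m_i=1$, the $i$-th triplet has Dynkin index one. It is then a long root triplet \cite{Dynkin}, and $\bh_i$ is conjugate to $\bh$ in $\g_{\mathbb{C}}$. When $m=4$ one has $\bj'=0$, so $\sum\bh_i$ is conjugate to $-2i\bj$ and hence to $2\bh$. If all the $m_i$ equal one, $\m$ therefore lies in the positive part of a five-grading of the type (\ref{five}), as conjectured in \cite{BN}. Conversely, such a grading implies (\ref{tricom}).

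For $\N=8$, the weights of $\fa$ in the ${\bf 128}$ of $\mathfrak{so}^*(16)$ are
\be (\pm1,\pm1,\pm1,\pm1)\times1 \qquad (\pm1,\pm1,0,0)\times4 \qquad (0,0,0,0)\times16 \label{weights}\ee
together with their permutations, where the last factor is the multiplicity. Alternative (I) is the BPS family, of dimension $8+6\cdot4=32$. Alternative (II) is the non-BPS family, of dimension $5+6\cdot4=29$. There are no others.

For $\N=4$ with $n\ge2$, alternative (I) gives $4+2n$ or $16$ harmonic functions, according to whether $\bh_i$ lies in $\mathfrak{so}(6,2)$ or in $\mathfrak{so}(2,n)$. Alternative (II) gives $7+n$. These are the three classes of \cite{Bossard}. For $n=1$ the $m_i$ are $(1,1,2)$, and the second class reduces to the eight-dimensional family (I) with $m_i=2$.

\section{Static superpositions}

For mutually local black holes one does not need to assume (\ref{tricom}).

\medskip\noindent
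{\it Consider two or more regular black holes of positive mass and vanishing NUT charge, with $D_{AB}=0$ for all pairs. Either some pair attracts and none repels, or all the forces vanish. In the second case the black holes are extremal and their charges commute. The Ansatz (\ref{ansatz}) is then a static solution, regular outside the centres, for all positions $x_A$.}
\medskip

The alternative is immediate from (\ref{main}). If all the forces vanish, the charges commute by (\ref{rigid}). Suppose that $c_A>0$ for some $A$, and conjugate $\C_A$ to $c_A\bh$. Any other charge is then orthogonal to $\bh$ and commutes with it. It has $w=0$, in contradiction with (\ref{norm}). So all the $c_A$ vanish, and (\ref{tricom}) holds.

It remains to prove regularity. Regard $X=\sum\Ha^A\C_A$ as a function of independent variables $\Ha^A\ge0$, and follow a segment starting from $\Ha=0$. As long as $e^{-X}=\V_4k$ with $k\in\Hs$, the momentum in the parabolic gauge is $P=-\sum d\Ha^A\,k\C_A$. Since $X$ commutes with $\C_A$, one has $k\C_A=\V_4^{-1}\C_A$, and therefore
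\be \la\bn,k\C_A\ra=2\la\bE,k\C_A\ra=2e^{2U}\la\bE,\C_A\ra=0 \ee
The twist vanishes, so the solution is static.

It also follows that $w(k\C_A)=-\partial U/\partial\Ha^A$ is real. This quantity cannot vanish, because $k\C_A$ is regular, and so it remains positive. Thus $U$ decreases along the segment, and $|P|\le3|dU|$ by (\ref{norm}). Furthermore, evaluating $\la\V^{-1}\bE,\sigma\V^{-1}\bE\ra$ in the two gauges gives
\be e^{-4U}=2\la\bF,e^{2X}\bE\ra \label{warp}\ee
so $U$ is bounded on the segment. The four-dimensional fields thus describe a path of finite length for the homogeneous, hence complete, metric $|P|^2$. The decomposition $e^{-X}=\V_4k$ therefore extends to the whole segment. All the fields are finite for $\Ha^A\ge0$, and $e^{-4U}\ge1$.

Near $x_A$, the solution is the isolated black hole multiplied on the left by a factor which is analytic in $x$. The gradings (I) and (II) show that (\ref{warp}) is a polynomial of degree at most four. The coefficient of $(\Ha^A)^4$ is therefore independent of the other centres, and each horizon keeps the area it has in isolation.

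\section{Higher order orbits}

We now turn to interacting black holes in maximal supergravity. Following \cite{BR,Octonionic}, a solvable system is defined by an element ${\bf H}\in\fa$. If $\n\subset\g$ is the sum of its positive eigenspaces, the solutions are
\be \V=\exp(-L) \qquad\qquad L:\mathbb{R}^3\setminus\{x_A\}\to\n\cap\p \ee
over a flat base, with $L\to0$ at infinity. Enlarging $\n$ if necessary, we take ${\bf H}=\sum t_i\bh_i$ generic, with $t_1>t_2>t_3>t_4>0$. Then $\n\cap\p$ has dimension $56$ by (\ref{weights}).

Among the weights of $\Lambda$ with $\lambda(\bh_1)=1$, only $(1,-1,-1,-1)$ and $(1,-1,-1,1)$ can be negative on ${\bf H}$. Their signs distinguish three cases, to each of which we associate an element ${\bf H}'$:
\be \begin{array}{c|c|c|l} \text{signs} & {\bf H}' & \dim(\n'\cap\p) & \text{system}\\ \hline (+,+) & \bh_1 & 32 & \text{BPS}\\ (-,+) & 2\bh_1+\bh_2+\bh_3+\bh_4 & 44 & \text{almost-BPS}\\ (-,-) & \bh_1+\bh_2+\bh_3 & 44 & \text{composite non-BPS}\end{array} \label{table}\ee
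Here $\n'$ is the sum of the positive eigenspaces of ${\bf H}'$. These are the systems of \cite{Composites,Octonionic}.

The non-zero weights of $\fa$ in $\hs$ are the permutations of $(\pm2,0,0,0)$ and $(\pm1,\pm1,0,0)$. In each case one checks that every weight of $\n$ is non-negative on ${\bf H}'$, so that $\n'$ is an ideal of $\n$. One checks also that the weights of $\n$ belonging to $\Lambda$ are strictly positive on ${\bf H}'$. By (V) we conclude that
\be \R\cap\n\subset\n' \label{inside}\ee

We must specify what a regular centre is. Let $r=|x-x_A|$ and let $\nu\in S^2$ be the direction from $x_A$. We require the four-dimensional fields to be smooth outside the centres. Near each centre we require that $r|P|$ be bounded in the parabolic gauge, and that
\be rP_r=C(\nu)+\mathcal{O}(r^\epsilon) \label{horizon}\ee
uniformly, for some $\epsilon>0$ and a continuous function $C$. Finally, for at least one direction $\nu_0$, $C(\nu_0)$ must be the value taken on a static $AdS_2\times S^2$ attractor. These conditions hold when the fields approach, at a power rate, a static extremal horizon of non-zero area. They hold also for an under-rotating one, with $\nu_0$ on the equator, where the dipole harmonic function vanishes.

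The element $C(\nu_0)=\bh+\Gamma_0$ is the regular charge of an extremal black hole with constant scalars, so $|\Gamma_0|=1$. At an attractor, the central charge has either a single non-zero skew eigenvalue or four of equal modulus \cite{FK}. Hence $[\bh,\Gamma_0]$ is $K$-conjugate to $\bh_1$ or to $\frac12\sum\bh_i$. We shall prove the following.

\medskip\noindent
{\it If all the centres are regular, $L$ takes its values in $\n'$. The solution thus belongs to one of the three systems (\ref{table}).}
\medskip

Suppose not. Among the weights $\alpha$ with $\alpha({\bf H}')=0$ and $L_\alpha\not\equiv0$, choose the one for which $\alpha({\bf H})$ is smallest. It is not in $\Lambda$, so it is a permutation of $(\pm1,\pm1,0,0)$. By minimality, no commutator of components of $L$ has weight $\alpha$. Hence $P_\alpha=-dL_\alpha$, and (\ref{eom}) shows that $L_\alpha$ is harmonic. We are going to show that it has no singularity.

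Write $\V_4=\V k$ and use the Iwasawa decomposition $k=u\,e^{\chi}\kappa$, with $u\in\exp(\n\cap\hs)$, $\chi\in\fa$ and $\kappa\in K$. The representative $\tilde\V=\V u\,e^\chi=\V_4\kappa^{-1}$ satisfies $\tilde\V^{-1}d\tilde\V\in d\chi+\n$. Let $P_4$ be the momentum of $\V_4$ and $\Gamma_4$ its $\p_v$ component. Comparing the two expressions of $\tilde\V$, and using the minimality of $\alpha$ again, we find
\be \tilde P=\kappa P_4\in\n \qquad\quad d\chi=\mathrm{pr}_\fa\bigl(\kappa[\bh,\Gamma_4]\bigr) \qquad\quad dL_\alpha=-e^{\alpha(\chi)}\tilde P_\alpha \label{compare}\ee
where $\mathrm{pr}_\fa$ is the orthogonal projection on $\fa$. Since $r|P_4|$ is bounded, $\chi=\mathcal{O}(\log r)$. So $L_\alpha$ grows at most as a power of $1/r$, and its singular part at $x_A$ is a finite sum of multipoles.

By Kostant's convexity theorem \cite{Kostant}, the projection on $\fa$ of the $K$-orbit of an element of $\fa$ is the convex hull of its Weyl orbit. The Weyl group acts here by signed permutations of the $\bh_i$. On the orbits of $\bh_1$ and of $\frac12\sum\bh_i$ one has $|\alpha|\le1$. Together with (\ref{horizon}) and (\ref{compare}), this gives along the ray $\nu_0$
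\be |r\,\partial_r\alpha(\chi)|\le1+\mathcal{O}(r^\epsilon) \qquad\Longrightarrow\qquad e^{\alpha(\chi)}=\mathcal{O}(r^{-1}) \ee
By continuity of $C$, one has $e^{\alpha(\chi)}=\mathcal{O}(r^{-3/2})$ along all the rays of an open cone around $\nu_0$. In this cone $\partial_rL_\alpha=\mathcal{O}(r^{-5/2})$. A leading multipole of order $l\ge1$ would contribute $r^{-l-2}$ times a spherical harmonic, and a non-zero spherical harmonic cannot vanish on an open set. Only a monopole can therefore be present.

Along the ray $\nu_0$, every limit point of $r\tilde P_r$ lies both in $\n$ and in $K\,C(\nu_0)\subset\R$. It belongs to $\n'$ by (\ref{inside}), so $r(\tilde P_r)_\alpha\to0$. Then $\partial_rL_\alpha=o(r^{-2})$ on this ray, and the monopole vanishes too. Thus $L_\alpha$ is harmonic on the whole of $\mathbb{R}^3$ and tends to zero at infinity. It vanishes identically, which is a contradiction.

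The additional harmonic functions of the locally BPS system and of the maximal systems of \cite{Octonionic} therefore describe no new black holes with such horizons. This statement concerns the solvable systems. We have not shown that every regular solution over a flat base belongs to one of them.

\end{document}
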